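\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ps}{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Moduli of sheaves on bielliptic surfaces]{Irreducible components of moduli spaces of sheaves on bielliptic surfaces}
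\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the moduli space $M_H(v)$ of semistable sheaves on a bielliptic surface, for every Mukai vector with $v^2>0$ and every generic polarization. The space is irreducible, apart from one family of five-dimensional examples, which have exactly two components. We also decide when the loci of fixed determinant, and of fixed class in the Grothendieck group, are irreducible, and we extend the results to Bridgeland moduli spaces. This answers questions of Nuer and Piskunov. The proof replaces sheaves of arbitrary rank by twisted line bundles on curves in a second bielliptic surface.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a smooth complex projective surface with an ample divisor $H$. Given a triple $v=(r,c,\chi)$ with $c\in\NS(S)$, we write $M_H(v)$ for the moduli space of $H$-semistable sheaves of rank $r$, first Chern class $c$ and Euler characteristic $\chi$. In positive rank this space is irreducible once the discriminant is large enough \cite[Chapter 9]{HL}. Much more is known in Kodaira dimension zero. On K3 and abelian surfaces, irreducibility holds for generic $H$ with no asymptotic assumption \cite{Yo01,KLS}, and Yoshioka has proved irreducibility theorems for Enriques surfaces \cite{Yo03,Yo18}.

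The remaining minimal surfaces of Kodaira dimension zero are the bielliptic surfaces. Their canonical bundle is torsion of order $k\in\{2,3,4,6\}$, and it defines an \'etale cover $\pi\colon X\to S$ by an abelian surface. Sheaves pushed forward from $X$ can be singular points of $M_H(v)$, and the symplectic methods used for K3 and abelian surfaces are not available.

When the rank is coprime to the degree on the fibers of an elliptic fibration, the moduli spaces for suitable $H$ were described birationally by Bridgeland \cite{Br98}. The systematic study of the bielliptic case is due to Nuer \cite{Nu}. He determined the numerical classes of stable sheaves, constructed projective moduli spaces of Bridgeland semistable objects, and asked how many irreducible components these spaces have. Piskunov \cite{Pi} then considered primitive vectors which autoequivalences of $D^b(S)$ carry to a sufficiently positive vector of rank zero, and computed the first two Betti numbers of one distinguished component. He asks when this component is the whole moduli space, and when the fibers of the determinant are irreducible \cite[Question 2]{Pi}, and he mentions work in preparation on this question. As he points out, autoequivalences do not bring every vector into the range that he treats.

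In this paper we answer both questions for all $v$ with $v^2:=c^2-2r\chi>0$, primitive or not. Call $v$ \emph{special} if $v=\pi_*w$ for an algebraic Mukai vector $w$ on $X$ with $w^2=v^2-2$. This can only happen for $v^2=2$ or $v^2=4$. We prove that, for generic $H$, the space $M_H(v)$ and its determinant fibers are irreducible unless $v$ is special and $v^2=4$. In that case $M_H(v)$ has exactly two components. The locus of sheaves with a fixed class in $K_0(S)$, which is the analogue of a generalized Kummer variety, is irreducible precisely when $v$ is not special.

The main point is to allow both the surface and a Brauer class to change. The Albanese map of $S$ is a smooth genus one fibration. The stable bundles on its fibers with the same slope as $v$ are parametrized by a bielliptic surface $T$, in general without a universal family. The associated \emph{twisted} Fourier--Mukai transform takes $v$ to a class of rank zero, whatever $v$ is. Brauer classes are trivial on curves, so the problem becomes one about the general curve in an ample class on $T$. We describe this curve for every ample class, and the special vectors come out of the description.

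\subsection{Remarks}
The plan of combining invariance under wall-crossing with a reduction to rank zero follows Yoshioka's treatment of Enriques surfaces \cite{Yo03,Yo18}; see also Sacc\`a \cite{Sa} for the rank zero case. Motivic wall-crossing and untwisted transforms were applied to bielliptic surfaces in \cite{Nu}. The twisted Poincar\'e transform of a bielliptic surface appears, for a different purpose, in \cite{FM26}. To control non-reduced supports we use a dimension bound of Yuan \cite{Yu}.

We do not consider isotropic vectors, for which we refer to \cite{Nu}. For special $v$ we decide whether the fibers mentioned above are irreducible, but we do not count the components of the reducible ones.

\subsection{Contents of the paper}
In \S\ref{S:2} we fix notation and show that the moduli stack is a homogeneous fibration over an abelian surface. In \S\ref{S:3} we describe the general curve in an ample class (Propositions \ref{prop:curves} and \ref{prop:special}), and prove that invertible sheaves on such curves are dense among pure twisted sheaves.

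The twisted transform is introduced in \S\ref{S:4}, where Theorem \ref{thm:chamber} solves the problem for one chamber of polarizations. In \S\ref{S:5} we pass to the other chambers. The main result, Theorem \ref{thm:main}, is stated in \S\ref{S:6}, together with its extension to Bridgeland stability and a comparison with Nuer's results.

\section{Bielliptic surfaces and their moduli of sheaves}\label{S:2}

\noindent\textbf{Convention:} We work over $\C$. Irreducible spaces are non-empty. Dimensions of stacks take automorphisms into account, so that a stack of stable sheaves has dimension one less than its coarse space.

\subsection{Notation: bielliptic surfaces}\label{S:notation}
We use the following facts; see \cite{Se} and \cite[\S2]{Nu}.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item We have $S=(A\times B)/G$, where $A$ and $B$ are elliptic curves. The finite group $G$ acts freely on $A$ by translations, and faithfully on $B$ with $B/G\simeq\mathbb{P}^1$. Let $G_0$ be the subgroup acting on $B$ by translations, and set $\lambda=|G_0|$ and $k=[G:G_0]$. Then $K_S$ has order $k$, we have $G\simeq\Z/k\times\Z/\lambda$, and $(k,\lambda)$ is one of
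\[
(2,1),\ (2,2),\ (4,1),\ (4,2),\ (3,1),\ (3,3),\ (6,1).
\]
The torsion subgroup of $\NS(S)=H^2(S,\Z)$ has order $4,2,2,1,3,1,1$, respectively.
\item The Albanese map is the smooth fibration $p\colon S\to E:=A/G$, and $K_S\in\Pic^0(S)=p^*\Pic^0(E)$. We also write $B$ for a fiber of $p$, and $A$ for a non-multiple fiber of $S\to B/G$.
\item The classes $A_0=A/k$ and $B_0=B/\lambda$ form a basis of $\Num(S)$, with $A_0^2=B_0^2=0$ and $A_0\cdot B_0=1$. An effective class $aA_0+bB_0$ has $a,b\geq0$, and a class is ample if and only if $a,b>0$.
\item The canonical cover is $\pi\colon X=(A\times B)/G_0\to S$. It is the pullback of the cyclic cover $\widetilde E=A/G_0\to E$ of degree $k$.
\end{itemize}

\subsection{Mukai vectors and polarizations}
The Mukai vector of a sheaf or complex $F$ is
\[
v(F)=(\rk F,c_1(F),\chi(F))\in\Z\oplus\NS(S)\oplus\Z.
\]
Note that we keep the torsion part of $c_1$. The Mukai pairing is $\langle v(F),v(F')\rangle=-\chi(F,F')$. It is symmetric, and $(r,c,\chi)^2=c^2-2r\chi$. We use the same notation on $X$, so that $\pi_*(r,c,\chi)=(kr,\pi_*c,\chi)$.

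\begin{definition}
A vector $v=(r,c,\chi)$ with $v^2>0$ is \emph{positive} if $r>0$, or if $r=0$ and $c$ is ample. It is \emph{special} if $v=\pi_*w$ for some $w\in\Z\oplus\NS(X)\oplus\Z$ with $w^2=v^2-2$. Similarly, an ample class $d\in\NS(S)$ is \emph{special} if $d=\pi_*d'$ for some $d'\in\NS(X)$ with $d'^2=d^2-2$.
\end{definition}

Let $v$ be positive, and let $\Ms_H(v)$ be the stack of Gieseker $H$-semistable sheaves with Mukai vector $v$. By deformation theory, its dimension at a point $F$ is at least
\begin{equation}\label{eq:lower}
\dim\Ext^1(F,F)-\dim\Ext^2(F,F)-\dim\Hom(F,F)=v^2.
\end{equation}

Suppose that $r>0$. If $F$ is $\mu_H$-semistable with $v(F)=v$, and $F'\subset F$ has the same slope, then $D=r\,c_1(F')-\rk(F')\,c$ is numerically trivial or satisfies
\begin{equation}\label{eq:wall}
D\cdot H=0,\qquad -r^2v^2/4\leq D^2<0
\end{equation}
by \cite[Theorem 4.C.3]{HL}. We call $H$ \emph{generic} if $D$ is always numerically trivial. As $\Num(S)$ is a hyperbolic plane, only finitely many classes satisfy the inequalities in \eqref{eq:wall}. The corresponding walls cut the ample cone into finitely many chambers, on each of which $\Ms_H(v)$ is constant \cite[\S4.C]{HL}. The \emph{last chamber} is the one containing $H+mB$ for $m\gg0$.

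For $r=0$, we call $H$ generic if every subsheaf of the same slope in a sheaf from $\Ms_H(v)$ has first Chern class numerically proportional to $c$.

\subsection{The class map}
Consider the commutative group scheme $\Gamma=\Z\times\Pic(S)\times\Pic(E)$ and the homomorphism
\[
\gamma\colon K_0(S)\to\Gamma,\qquad \gamma(F)=(\rk F,\ \det F,\ \det Rp_*F).
\]
By \cite{BKL}, the map $p_*\colon CH_0(S)\to\Pic(E)$ is an isomorphism, and therefore so is $\gamma$. We have $\deg\det Rp_*F=\chi(F)$. Hence the classes with Mukai vector $v$ form a connected component $\Gamma_v$, which is a torsor under $J=\Pic^0(S)\times\Pic^0(E)$. The formula above defines a morphism $\gamma\colon\Ms_H(v)\to\Gamma_v$, which descends to $M_H(v)$.

Translation by $x\in A$ induces an automorphism $\tau_x$ of $S$. The abelian surface $R=\Pic^0(E)\times A$ acts on $\Ms_H(v)$ and on $\Gamma_v$ by $F\mapsto\tau_{x*}F\otimes p^*L$.

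\begin{lemma}\label{lem:isogeny}
Let $v^2>0$, and write $c\equiv aA_0+bB_0$. Then $R$ acts on $\Gamma_v$ through an isogeny $R\to J$. If $v^2=2$ and $\lambda=k$, then the composition $R\to\Pic^0(S)$ has connected kernel.
\end{lemma}
\begin{proof}
Identify the Lie algebras of $A$, $\Pic^0(E)$ and $\Pic^0(S)$ with that of $E$. The complex $Rp_*F$ has rank $c\cdot B=a\lambda$ and degree $\chi$. The automorphisms $\tau_x$ preserve the curves $A$ and translate the curves $B$. Thus the differential of $R\to J$ is
\[
\begin{pmatrix} r& b/\lambda\\ a\lambda&\chi\end{pmatrix},
\]
with determinant $-v^2/2\neq0$.

If $\lambda=k$, then $\lambda$ kills $G$, so $H_1(A,\Z)\supset\lambda H_1(E,\Z)$. The image of $H_1(R,\Z)$ in $H_1(\Pic^0(S),\Z)=H_1(E,\Z)$ then contains $rH_1(E,\Z)+bH_1(E,\Z)$. If $v^2=2$, then $ab-r\chi=1$, so this image is the whole lattice.
\end{proof}

\begin{corollary}\label{cor:homog}
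Suppose that $\Ms_H(v)$ is non-empty of pure dimension $v^2$, and let $Z\subset\Gamma_v$ be closed and irreducible. Then $\gamma^{-1}(Z)$ has pure dimension $v^2-2+\dim Z$, and it has at least as many components as $\Ms_H(v)$. All fibers of $\gamma$ are isomorphic. If they are irreducible, then so is $\gamma^{-1}(Z)$.
\end{corollary}
\begin{proof}
The orbit map $R\to\Gamma_v$ of a point $\xi$ is finite \'etale, and the pullback of $\Ms_H(v)$ along it is $R\times\gamma^{-1}(\xi)$. The same applies to the components of $\Ms_H(v)$ and to their intersections, since these are $R$-invariant.
\end{proof}

\section{Curves and twisted sheaves of dimension one}\label{S:3}
Throughout this section $T$ is an arbitrary bielliptic surface, and the notation of \S\ref{S:notation} refers to $T$. Our aim is to find a dense open substack of the stack of pure one-dimensional twisted sheaves on $T$; see Proposition \ref{prop:dense}.

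\subsection{The general curve in an ample class}
For $d\in\NS(T)$, let $\Div^d$ be the scheme of effective divisors of class $d$, and write $d\equiv aA_0+bB_0$. If $d$ is ample, Kodaira vanishing shows that $\Div^d$ is a $\mathbb{P}^{ab-1}$-bundle over the curve $\Pic^d(T)$. It is thus irreducible of dimension $ab=d^2/2$. If $a=0$ or $b=0$, the divisors are supported on fibers of one of the two fibrations, and
\[
\dim\Div^d\leq b/\lambda\quad(a=0),\qquad \dim\Div^d\leq\lfloor a/k\rfloor\quad(b=0).
\]

\begin{proposition}\label{prop:curves}
Let $d$ be ample and let $C\in\Div^d$ be general. Exactly one of the following holds.
\begin{enumerate}
\item[\textup{(0)}] The curve $C$ is integral.
\item[\textup{(I)}] We have $d\cdot B=1$, and $C$ is the union of a section of $T\to E$ and $b$ distinct fibers.
\item[\textup{(II)}] We have $(k,\lambda)=(2,1)$ and $d=[A+B]$ in $\NS(T)$, and $C$ is the union of a curve $A$ and a curve $B$, meeting transversally in two points.
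\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $d\cdot B=a\lambda=1$. Every member of $\Div^d$ is then a section plus fibers. By adjunction the section has square zero, so it is numerically equivalent to $A_0$. There are therefore $b$ fibers, and they can be moved apart. This is case (I).

Now let $a\lambda>1$, and suppose that $C$ is not integral. Then one of the finitely many addition maps $\Div^{d_1}\times\Div^{d_2}\to\Div^d$ with $d_1,d_2\neq0$ is dominant. Write $d_i\equiv a_iA_0+b_iB_0$. If $d_1$ is ample, the dimension of the source is at most
\[
a_1b_1+a_2b_2,\qquad (a-a_2)b+a_2/k,\qquad\text{or}\qquad a(b-b_2)+b_2/\lambda,
\]
according as $d_2$ is ample, $b_2=0$, or $a_2=0$. All three numbers are smaller than $ab$. Hence neither class is ample, and we may assume that $d_1\equiv aA_0$ and $d_2\equiv bB_0$. Dominance gives
\[
ab\leq\lfloor a/k\rfloor+b/\lambda.
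\]
Since $a\lambda>1$, this forces $a=k=2$ and $b=\lambda=1$. Both $\Div^{d_i}$ must then have dimension one, so $d_1=[A]$ and $d_2=[B]$. Conversely, in this case the curves $A+B$ form a two-dimensional family, which is dense in $\Div^d$. Their intersections are transversal because $A\to E$ is \'etale of degree two.
\end{proof}

We refer to (0), (I) and (II) as the \emph{type} of $d$. In each case $C$ has exactly one component $C_h$ dominating $E$, and this component has multiplicity one. Let $\nu(C)$ be the degree of the largest \'etale cover of $E$ through which the normalization of $C_h$ factors.

\begin{proposition}\label{prop:special}
Let $d$ be ample and let $C\in\Div^d$ be general.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d$ is not special, then it has type \textup{(0)} or \textup{(I)}, and $\nu(C)=1$.
\item If $d$ is special, then $\nu(C)>1$. Moreover, either $d^2=2$, $\lambda=k$ and $d$ has type \textup{(0)}, or $d^2=4$ and $d$ has type \textup{(II)}.
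\end{enumerate}
\end{proposition}
\begin{proof}
Let $d=\pi_*d'$ be special. Then $d'^2\geq0$ and $d'$ has positive degree, so the effective divisors of class $d'$ on the abelian surface $X$ form a family of dimension at least $d'^2/2+1=d^2/2$. Push-forward of divisors has finite fibers, and hence $C=\pi_*C'$ for an effective divisor $C'$. It follows that $C_h$ is the birational image of a curve in $X$. Its normalization maps to $\widetilde E$, so $\nu(C)>1$.

In type (I) we have $\nu(C)=1$, so $d$ is not special. In type (II) we have $X=A\times B$, and $d$ is the push-forward of the product principal polarization, so $d$ is special. It remains to show the following: if $d$ has type (0) and the curves with $\nu>1$ are dense in $\Div^d$, then $d$ is special, $d^2=2$ and $\lambda=k$.

Since $\nu(C)$ divides $d\cdot B$, only finitely many covers of $E$ occur. Thus there is an \'etale cover $E'\to E$ of prime degree $\ell$ such that a dense set of curves $C$ lift birationally to integral curves $C'$ in $T'=T\times_EE'$. The lifts have bounded degree, so we may assume that they have the same class $d'\in\NS(T')$. They move in a family of dimension at least $d^2/2$. The pullback of $d$ is the sum of the $\ell$ conjugates of $d'$. These are nef and have the same square, so the Hodge index theorem gives
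\begin{equation}\label{eq:hodge}
d'^2\leq d^2/\ell.
\end{equation}

The surface $T'$ is bielliptic or abelian. If it is bielliptic, then $\Num(T')\otimes\mathbb{Q}$ is pulled back from $T$, and $d'$ is ample. Then $\dim\Div^{d'}=d'^2/2<d^2/2$, a contradiction. Hence $T'$ is abelian, so that $\ell=k$ and $T'=X$. The integral curves of class $d'$ on $X$ form a family of dimension $d'^2/2+1$, which gives $d'^2\geq d^2-2$. Together with \eqref{eq:hodge}, this leaves two possibilities:
\[
(d^2,d'^2)=(2,0),\qquad\text{or}\qquad (d^2,d'^2)=(4,2)\ \text{ and }\ k=2.
\]

By the projection formula, the degrees of $C'$ over the elliptic curves $A/G_0$ and $B/G_0$ are $a\lambda/k$ and $b$. In the second case $ab=2$ and $\lambda\leq2$, so one of these degrees equals one. Then $C'$ is smooth of genus one, contradicting $d'^2=2$. In the first case $d$ is special and $a=1$. Thus $k$ divides $\lambda$, and so $\lambda=k$.
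\end{proof}

\noindent\textbf{Notation:} For ample $d$, we fix a dense open subset $U\subset\Div^d$ whose members satisfy Propositions \ref{prop:curves} and \ref{prop:special}.

\subsection{Twisted sheaves}
Let $\alpha\in\mathrm{Br}(T)$; we refer to \cite{Ca,Li07} for twisted sheaves and their moduli stacks. Fix a non-zero locally free $\alpha$-twisted sheaf $V$. If $\eta\in K_0(T,\alpha)$ has rank zero, its determinant is an untwisted line bundle, whose class we denote by $d(\eta)\in\NS(T)$. For two such classes, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(\eta,\eta')=-d(\eta)\cdot d(\eta').
\end{equation}

For ample $d$ and $s\in\Z$, let $\Ps(d,s)$ be the stack of all pure one-dimensional $\alpha$-twisted sheaves $N$ with $d(N)=d$ and $\chi(V,N)=s$. No stability condition is imposed. The Fitting support defines a morphism $\Ps(d,s)\to\Div^d$, and $\det N$ is the line bundle of this divisor. Let $\Ps^\circ(d,s)$ be the open substack of invertible twisted sheaves on curves $C\in U$. It is smooth over $U$, because invertible sheaves on curves are unobstructed.

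\begin{proposition}\label{prop:dense}
If $\Ps(d,s)$ is non-empty, then it has pure dimension $d^2$, and $\Ps^\circ(d,s)$ is dense in it. If in addition $d$ has type \textup{(0)}, then $\Ps(d,s)$ is irreducible.
\end{proposition}
\begin{proof}
As in \eqref{eq:lower}, every component has dimension at least $d^2$.

The Brauer group of a proper one-dimensional scheme over $\C$ vanishes. Hence the fiber over $C=\sum m_iC_i$ is a stack of untwisted pure sheaves with Fitting support $C$. Yuan \cite[Theorem 1.2]{Yu} proves that, for an integral curve $D\subset T$ with $D\cdot K_T\leq0$, the stack of pure sheaves with support cycle $mD$ has dimension at most $(m^2D^2+mD\cdot K_T)/2$. A pure sheaf on $C$ is a successive extension of pure sheaves with support cycles $m_iC_i$. Between two different factors, $\Hom$ and $\Ext^2$ vanish, and $\Ext^1$ has dimension $m_im_jC_i\cdot C_j$. As in \cite[Corollary 1.3]{Yu}, the fiber therefore has dimension at most $d^2/2$. So the preimage of $\Div^d\setminus U$ has dimension less than $d^2$.

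For $C\in U$, the non-invertible sheaves form a substack of dimension less than $d^2/2=-\chi(\OO_C)$. In type (0) this follows from the irreducibility of the compactified Jacobian of an integral curve on a smooth surface \cite{AIK}. In types (I) and (II) the curve is nodal, and such sheaves are direct images of line bundles on partial normalizations $C'\neq C$. The Picard stack of $C'$ has dimension $-\chi(\OO_{C'})<-\chi(\OO_C)$.

Thus the complement of $\Ps^\circ(d,s)$ has dimension less than $d^2$, and it contains no component. Finally, $\Ps^\circ(d,s)\to U$ is smooth of relative dimension $d^2/2$, and in type (0) its fibers are connected.
\end{proof}

\section{Reduction to rank zero}\label{S:4}
In this section we embed $\Ms_H(v)$ in one of the stacks $\Ps(d,s)$ and read off its components. The outcome is Theorem \ref{thm:chamber}. We fix a positive vector $v=(r,c,\chi)$, and until \S\ref{S:components} we assume that $r>0$.

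\subsection{The twisted transform}
Write $(r,c\cdot B)=n(r_0,e_0)$, with $n>0$ and $\gcd(r_0,e_0)=1$. Let $q\colon T\to E$ be the relative moduli space of stable bundles of rank $r_0$ and degree $e_0$ on the fibers of $p$. By Atiyah's classification \cite{At}, the determinant gives an isomorphism
\[
T\simeq(A\times\Pic^{e_0}(B))/G.
\]
The actions of $G$ on $B$ and on $\Pic^{e_0}(B)$ have the same linear part, although the second need not be faithful. Hence $T$ is bielliptic with Albanese map $q$ and canonical cover $Y=T\times_E\widetilde E$. Its invariants satisfy
\begin{equation}\label{eq:invT}
k_T=k,\qquad \lambda_T\mid\lambda.
\end{equation}

There is a class $\alpha\in\mathrm{Br}(T)$ and an $\alpha$-twisted universal bundle $P$ on $S\times_ET$, which we view as a twisted sheaf on $S\times T$. It is flat over both factors. We denote its fibers over $y\in T$ and $x\in S$ by $P_y$ and $P^x$.

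Each $P_y$ is simple and satisfies $P_y\otimes K_S\simeq P_y$. For $y\neq y'$, stability, Serre duality and the equality $\chi(P_y,P_{y'})=0$ give $\RHom(P_y,P_{y'})=0$. By the twisted form of Bridgeland's criterion \cite[Theorem 3.2.1]{Ca}, these properties imply that $P$ is the kernel of an equivalence. As in Yoshioka's work, we compose it with duality. We obtain an anti-equivalence $\Psi\colon D^b(S)\to D^b(T,\alpha)$ with quasi-inverse $\Phi$, given by
\begin{align*}
\Psi(F)&=R\mathrm{pr}_{T*}R\mathcal{H}om(\mathrm{pr}_S^*F,P)[1],\\
\Phi(N)&=R\mathrm{pr}_{S*}R\mathcal{H}om(\mathrm{pr}_T^*N,P)[1].
\end{align*}
Indeed, $\Hom(N,\Psi F)=\Hom(F\boxtimes N,P[1])=\Hom(F,\Phi N)$. We have $\Psi(\C_x)=P^x[-1]$ and $\Phi(\C_y)=P_y[-1]$, and the derived fibers are
\begin{equation}\label{eq:fibers}
\Psi(F)|_y=\RHom(F,P_y)[1],\qquad \Phi(N)|_x=\RHom(N,P^x)[1].
\end{equation}

The bundles $P^x$ are simple and pairwise non-isomorphic. Once $\alpha$ is trivialized on the fiber $B_t=q^{-1}(t)$, those with $p(x)=t$ are therefore all the stable bundles on $B_t$ of rank $r_0$ and a certain degree.

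\begin{lemma}\label{lem:WIT}
The functor $\Psi$ identifies the following two classes of non-zero objects:
\begin{enumerate}[label=\textup{(\roman*)}]
\item torsion-free sheaves on $S$ whose restriction to a general fiber of $p$ is semistable of slope $e_0/r_0$;
\item pure one-dimensional twisted sheaves $N$ such that $\Hom(P^x,N)=0$ for all $x\in S$, and $\Hom(N,P^x)=0$ for all but finitely many $x\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
A non-zero complex on a smooth surface is a pure one-dimensional sheaf if and only if its derived fibers lie in degrees $-1,0$ and vanish at a general point. It is a torsion-free sheaf if and only if its derived fibers lie in degrees $-1,0$, with degree $-1$ occurring at only finitely many points. By \eqref{eq:fibers} and Serre duality, the conditions in (ii) say exactly that $\Phi(N)$ is a torsion-free sheaf.

If $F$ is torsion-free, then $\Ext^2(F,P_y)=\Hom(P_y,F)^*=0$. So $\Psi(F)$ is pure of dimension one if and only if $\RHom(F,P_y)=0$ for general $y$. This complex can be computed on the fiber supporting $P_y$. It vanishes for general $y$ exactly when $F$ is semistable of slope $e_0/r_0$ on a general fiber, since such a bundle is a successive extension of finitely many $P_y$.
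\end{proof}

\subsection{Discrete invariants}
Choose $\xi\in K_0(S)$ with Mukai vector $v$. Since $\chi(\xi,P_y)=0$, the class $\Psi\xi$ has rank zero. Set
\[
d=d(\Psi\xi),\qquad s=\chi(V,\Psi\xi).
\]
These depend only on $v$, because every homomorphism from the divisible group $J$ to $\NS(T)\oplus\Z$ is zero. Applying \eqref{eq:RR} to the pairs $(\Psi\xi,\Psi\xi)$ and $(\Psi\xi,P^x)$, we find
\begin{equation}\label{eq:numerics}
d^2=v^2,\qquad d\cdot B=r/r_0=n.
\end{equation}
In particular $d$ is ample. The next lemma shows that no torsion information has been lost.

\begin{lemma}\label{lem:classes}
Let $\eta\in K_0(T,\alpha)$ have rank zero and $d(\eta)=0$. Then there is an integer $m$ with $\chi(V,\eta)=m\rk V$ and $v(\Phi\eta)=m\,v(\Phi\C_y)$.
\end{lemma}
\begin{proof}
By the localization sequence, $\eta$ is a combination of torsion twisted sheaves. A skyscraper is a difference of two invertible sheaves on a curve. So $\eta=[N_1]-[N_2]$, with $N_1$ and $N_2$ pure of dimension one and $d(N_1)=d(N_2)$. After adding the same sheaf to both, we may assume that this common class is ample of type (0).

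The invariants $\chi(V,N)$ and $v(\Phi N)$ are locally constant in families. By Proposition \ref{prop:dense}, we may thus replace $N_1$ and $N_2$ by invertible twisted sheaves on one and the same integral curve. They then differ by a divisor $\sum m_yy$ supported at smooth points. As $v(\Phi\C_y)=-(0,r_0B,e_0)$ is independent of $y$, we can take $m=\sum m_y$.
\end{proof}

\begin{corollary}\label{cor:classes}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $N\in\Ps(d,s)$ satisfies $v(\Phi N)=v$.
\item Every $C\in U$ carries sheaves from $\Ps^\circ(d,s)$, with arbitrarily prescribed degrees on the fibers $B_t\subset C$.
\item The vector $v$ is special if and only if $d$ is special on $T$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Lemma \ref{lem:classes} to $\Psi\xi-[N]$. For (ii), take any invertible twisted sheaf $N$ on $C$ with the prescribed degrees. The lemma gives $\chi(V,N)\equiv s$ modulo $\rk V$, so it suffices to adjust the degree on $C_h$.

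For (iii), the pullback of $P$ to $X\times_{\widetilde E}Y$ defines, by the same criterion, an anti-equivalence $\Psi_X\colon D^b(X)\to D^b(Y,\alpha)$. We write $\pi$ for both canonical covers. They are finite \'etale, so base change and duality give $\Psi\pi_*\simeq\pi_*\Psi_X$.

If $v=\pi_*w$, choose $\xi'\in K_0(X)$ with Mukai vector $w$. Then $\Psi_X\xi'$ has rank zero, and $d'=d(\Psi_X\xi')$ satisfies $\pi_*d'=d$ and $d'^2=w^2$. Conversely, let $d=\pi_*d'$. Writing $d'$ as a difference of curves, choose $\eta'\in K_0(Y,\alpha)$ of rank zero with $d(\eta')=d'$. Apply Lemma \ref{lem:classes} to $\Psi\xi-\pi_*\eta'$. After adding a multiple of a point to $\eta'$, we obtain $v(\Phi\pi_*\eta')=v$. Then $w=v(\Psi_X^{-1}\eta')$ satisfies $\pi_*w=v$ and $w^2=d'^2$.
\end{proof}

\subsection{The components for one chamber}\label{S:components}
If $r>0$, we now take $H$ in the last chamber. We also allow $r=0$. In that case $H$ is any generic polarization, and we set $T=S$, $q=p$, $\alpha=0$, $V=\OO_S$, $\Psi=\Phi=\mathrm{id}$, $(d,s)=(c,\chi)$ and $n=d\cdot B$. Corollary \ref{cor:classes} is then immediate.

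For $N\in\Ps^\circ(d,s)$ and a fiber $B_t$ contained in its support, define
\[
\delta_t(N)=
\begin{cases}
\deg(N|_{B_t})-\mu(P^x),\ \text{ where } p(x)=t, & r>0,\\[2pt]
\deg(N|_{B_t})-\chi\,(B\cdot H)/(d\cdot H), & r=0.
\end{cases}
\]
The first expression is the slope of the untwisted bundle $\mathcal{H}om(P^x,N|_{B_t})$. In both cases $\delta_t$ is thus well defined and locally constant in families.

\begin{proposition}\label{prop:embedding}
The functor $\Psi$ identifies $\Ms_H(v)$ with an open substack of $\Ps(d,s)$. A sheaf $N\in\Ps^\circ(d,s)$ lies in this substack if and only if
\begin{equation}\label{eq:window}
0\leq\delta_t(N)<n\quad\text{for every fiber $B_t$ in the support of $N$.}
\end{equation}
\end{proposition}
\begin{proof}
Let $N\in\Ps^\circ(d,s)$ have support $C$. A fiber $B_t\subset C$ meets the rest of $C$ in $n$ nodes. The largest pure quotient of $N$ supported on $B_t$ is $N|_{B_t}$. The largest subsheaf supported there is invertible of degree $\deg(N|_{B_t})-n$.

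Suppose that $r=0$. For every proper saturated subsheaf of $N$, either the subsheaf or the quotient is supported on the fibers in $C$. So $N$ is semistable exactly when $0\leq\delta_t(N)\leq n$ for all $t$. Equality is excluded by the genericity of $H$.

Now let $r>0$. A sheaf in $\Ms_H(v)$ is slope semistable for all $H+mB$ with $m\geq0$, so it is semistable on a general fiber. By Lemma \ref{lem:WIT}, its transform lies in $\Ps(d,s)$. The functors $\Psi$ and $\Phi$ commute with base change, and being a semistable sheaf is an open condition on a family of complexes. Hence we obtain an open immersion.

A stable bundle on a genus one curve has non-zero maps to all stable bundles of larger slope, and to none of smaller slope. For equal slopes it maps non-trivially only to itself. Therefore $\Hom(P^x,N)=0$ for all $x$ over $t$ if and only if $\delta_t(N)<n$. Similarly, $\Hom(N,P^x)=0$ for almost all $x$ over $t$ if and only if $\delta_t(N)\geq0$. Both groups vanish if $B_t\not\subset C$. So \eqref{eq:window} is equivalent to condition (ii) of Lemma \ref{lem:WIT}, and in particular it is necessary.

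Assume \eqref{eq:window}, so that $F=\Phi(N)$ is a sheaf as in Lemma \ref{lem:WIT}(i), with $v(F)=v$. Suppose that a saturated subsheaf $F'\subset F$ with $0<\rk F'<r$ has slope $e_0/r_0$ on the fibers. The lemma applies to $F'$ and $F/F'$, and it gives an exact sequence
\[
0\to\Psi(F/F')\to N\to\Psi(F')\to0.
\]
As in \eqref{eq:numerics}, the supports of both outer terms have positive degree over $E$. This is impossible, since $C_h$ is integral and has multiplicity one.

Every subsheaf of $F$ of smaller positive rank thus has fiber slope at most $e_0/r_0-1/r^2$. The $H$-slopes of subsheaves of $F$ are bounded above. It follows that $F$ is slope stable for $H+mB$ with $m\gg0$, and so $F\in\Ms_H(v)$.
\end{proof}

\begin{theorem}\label{thm:chamber}
With $H$ as above, $\Ms_H(v)$ is non-empty of pure dimension $v^2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It has exactly two irreducible components if $v$ is special and $v^2=4$, and it is irreducible otherwise.
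\item The fibers of $\det\colon\Ms_H(v)\to\Pic^c(S)$ are irreducible if and only if $\Ms_H(v)$ is.
\item The fibers of $\gamma$ are irreducible if and only if $v$ is not special.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Ms^\circ=\Ms_H(v)\cap\Ps^\circ(d,s)$. By Proposition \ref{prop:dense} it is dense in $\Ms_H(v)$, and it has pure dimension $d^2=v^2$. By Corollary \ref{cor:classes}(ii) and Proposition \ref{prop:embedding}, the smooth morphism $\Ms^\circ\to U$ is surjective.

Condition \eqref{eq:window} allows exactly $n$ degrees on each fiber $B_t\subset C$, and the degree on $C_h$ is then determined by $s$. In type (0) there are no such fibers, and in type (I) we have $n=1$. In these cases $\Ms^\circ\to U$ has connected fibers, so $\Ms^\circ$ is irreducible. In type (II) there is one such fiber and $n=2$. The two values of $\delta_t$ divide $\Ms^\circ$ into two open and closed substacks, each with connected fibers over $U$. Part (i) now follows from Proposition \ref{prop:special} and Corollary \ref{cor:classes}(iii). In type (II), parts (ii) and (iii) follow from Corollary \ref{cor:homog}.

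Assume from now on that $d$ has type (0) or (I). Up to scalar automorphisms, the fiber of $\Ms^\circ$ over $C$ is a torsor under the identity component $\Pic^0(C)$. Twisting $N$ by a divisor $\sum m_yy$ of smooth points changes the class of $\Phi(N)$ by $\sum m_y[\Phi\C_y]$. For $r>0$ we have
\[
\gamma(P_y)=\bigl(0,\ p^*\OO_E(r_0\,q(y)),\ \OO_E(e_0\,q(y))\bigr).
\]
Thus $\gamma$ is equivariant for the homomorphism $\iota\circ\Nm$, where
\[
\Nm\colon\Pic^0(C)\to\Pic^0(E),\qquad \OO_C\Bigl(\sum m_yy\Bigr)\mapsto\OO_E\Bigl(\sum m_y\,q(y)\Bigr),
\]
and $\iota(L)=(p^*L^{-r_0},L^{-e_0})\in J$. For $r=0$ the same holds with $\iota(L)=(\OO_S,L)$. In both cases $\iota$ is injective, since $\gcd(r_0,e_0)=1$; let $J_0$ be its image. The map from $\Pic^0(C)$ onto the Jacobian of the normalization of $C_h$ has connected kernel. Hence $\Nm$ is surjective, and its kernel has $\nu(C)$ connected components.

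The fiber of $\Ms^\circ$ over $C$ is mapped by $\gamma$ onto a coset of $J_0$. This defines a morphism from $U$ to the genus one curve $\Gamma_v/J_0$. It is constant on the intersection of $U$ with any linear system, since that intersection is open in a projective space.

Let $\xi\in\Gamma_v$ be general. By Corollary \ref{cor:homog} and a dimension count, $\Ms^\circ\cap\gamma^{-1}(\xi)$ is dense in $\gamma^{-1}(\xi)$. The supports of its sheaves lie in $|\det\Psi\xi|$. By the previous two paragraphs, the morphism
\[
\Ms^\circ\cap\gamma^{-1}(\xi)\to U\cap|\det\Psi\xi|
\]
is smooth and surjective, and its fibers have $\nu(C)$ components. If $v$ is not special, then $\nu(C)=1$, and $\gamma^{-1}(\xi)$ is irreducible. If $v$ is special, then $d^2=2$, the linear system is a single point, and $\nu(C)>1$; so $\gamma^{-1}(\xi)$ is reducible. All fibers of $\gamma$ are isomorphic, which proves (iii).

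For non-special $v$, part (ii) follows from (iii) and Corollary \ref{cor:homog}. Finally, let $v$ be special with $v^2=2$. Proposition \ref{prop:special} gives $\lambda_T=k$, and hence $\lambda=k$ by \eqref{eq:invT}. For $L\in\Pic^c(S)$, the action map $R\times\det^{-1}(L)\to\Ms_H(v)$ is a torsor under the kernel of $R\to\Pic^0(S)$. This kernel is connected by Lemma \ref{lem:isogeny}, and $\Ms_H(v)$ is irreducible. Thus $\det^{-1}(L)$ is irreducible.
\end{proof}

\section{Change of polarization}\label{S:5}
To extend Theorem \ref{thm:chamber} to all chambers, we use the motivic wall-crossing argument of Yoshioka \cite{Yo03} and Joyce \cite{Jo}. We carry it out over $\Gamma$, so that it applies to the fibers of $\gamma$ as well.

Let $K(\mathrm{St}/\Gamma)$ be the Grothendieck group of stacks of finite type with affine stabilizers, equipped with a morphism to $\Gamma$ \cite[\S3]{Br12}. Addition in $\Gamma$ makes it a commutative ring. We denote by $\LL$ the class of the affine line over $0\in\Gamma$.

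\begin{proposition}\label{prop:wall}
Let $v$ be positive of rank $r>0$. The class $[\Ms_H(v)]\in K(\mathrm{St}/\Gamma)$ is the same for all generic $H$.
\end{proposition}
\begin{proof}
Fix an ample class $H_0$. Let $\Sigma$ consist of $v$ and of all $v'$ such that $v'$ and $v-v'$ are Mukai vectors of non-zero $\mu_{H_0}$-semistable torsion-free sheaves of the same slope. This set is finite: \eqref{eq:wall} bounds the first Chern classes, and Bogomolov's inequality for $v'$ and $v-v'$ bounds the Euler characteristics. For $v'\in\Sigma$, let $\Ms^\mu(v')$ be the stack of $\mu_{H_0}$-semistable sheaves with vector $v'$. It is of finite type.

Let $H=H_0+\varepsilon H_1$, where $H_1$ is ample and not proportional to $H_0$. For small rational $\varepsilon>0$ and all $v'\in\Sigma$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Ms_H(v')\subset\Ms^\mu(v')$.
\item If $F\in\Ms^\mu(v')$ and $F'\subset F$ has $\mu_H(F')\geq\mu_H(F)$, then $\mu_{H_0}(F')=\mu_{H_0}(F)$.
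\end{enumerate}
Statement (a) holds because $H_0$ lies in the closure of the chamber of $H$. For (b), the $H_1$-slopes of subsheaves of sheaves in a bounded family are bounded above, while their $H_0$-slopes form a discrete set. If $H_0$ is generic, (a) and (b) give $\Ms_{H_0}(v)=\Ms_H(v)$. There are finitely many walls, all rational, so it remains to show that $[\Ms_H(v)]$ is independent of $H_1$.

By (a) and (b), the stack $\Ms^\mu(v')$ is the union of the Harder--Narasimhan strata for $H$ whose types $(v_1,\dots,v_l)$ have all $v_i\in\Sigma$. The classes $H_0$ and $H$ span $\Num(S)\otimes\mathbb{Q}$. Hence two elements of $\Sigma$ have the same reduced Hilbert polynomial exactly when they are numerically proportional. The types thus correspond to \emph{unordered} sets of pairwise non-proportional elements of $\Sigma$ with sum $v'$.

Let $F_1,\dots,F_l$ be semistable with decreasing reduced Hilbert polynomials. As $K_S$ is numerically trivial, $\Ext^2(F_j,F_i)=\Hom(F_i,F_j\otimes K_S)^*=0$ for $i<j$. The stack of filtrations is therefore a tower of vector bundle stacks over $\prod_i\Ms_H(v_i)$, of total rank $\sum_{i<j}\langle v_i,v_j\rangle$. Since $\gamma$ is additive, we obtain
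\begin{equation}\label{eq:HN}
[\Ms^\mu(v')]=\sum_{\{v_1,\dots,v_l\}}\LL^{\sum_{i<j}\langle v_i,v_j\rangle}\prod_{i=1}^l[\Ms_H(v_i)].
\end{equation}
The pairing is symmetric and the ring is commutative, so the summands do not depend on the ordering. Neither the left-hand side nor the index set depends on $H_1$. The term with $l=1$ is $[\Ms_H(v')]$, and the claim follows by induction on the rank of $v'$.
\end{proof}

\begin{corollary}\label{cor:all}
Theorem \ref{thm:chamber} holds for every generic $H$.
\end{corollary}
\begin{proof}
A stack $\mathcal{Y}$ of finite type with affine stabilizers is stratified by quotients of varieties by general linear groups. Its virtual Poincar\'e series, an element of $\Z(\!(z^{-1})\!)$, therefore has leading term $mz^{2\dim\mathcal{Y}}$, where $m$ is the number of components of maximal dimension. By Proposition \ref{prop:wall}, these two numbers are independent of $H$ for $\mathcal{Y}=\gamma^{-1}(Z)$, where $Z\subset\Gamma_v$ is closed and irreducible.

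Taking $Z=\Gamma_v$ and using \eqref{eq:lower}, we see that $\Ms_H(v)$ is non-empty of pure dimension $v^2$. By Corollary \ref{cor:homog}, every $\gamma^{-1}(Z)$ is then equidimensional, so its total number of components is independent of $H$.
\end{proof}

\section{The main result and a comparison with Nuer's work}\label{S:6}
We now pass from stacks to moduli spaces, first for sheaves and then for complexes.

\subsection{The main result}
\begin{theorem}\label{thm:main}
Let $S$ be a bielliptic surface, let $v=(r,c,\chi)\in\Z\oplus\NS(S)\oplus\Z$ be positive, and let $H$ be generic.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ is not special, and in particular if $v^2\geq6$, then $M_H(v)$, all fibers of $\det$, and all fibers of $\gamma$ are irreducible.
\item If $v$ is special and $v^2=2$, then $\lambda=k$. The space $M_H(v)$ and all fibers of $\det$ are irreducible, while the fibers of $\gamma$ are reducible.
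\item If $v$ is special and $v^2=4$, then $k=2$. The space $M_H(v)$ has exactly two irreducible components, both of dimension five, and the fibers of $\det$ and $\gamma$ are reducible.
\end{enumerate}
\end{theorem}
\begin{proof}
The restrictions on special vectors follow from Proposition \ref{prop:special}, Corollary \ref{cor:classes}(iii) and \eqref{eq:invT}. The other statements hold for the stack $\Ms_H(v)$ by Corollary \ref{cor:all}. Irreducibility passes to the moduli space and its fibers, because $\Ms_H(v)\to M_H(v)$ is surjective. If $v^2\leq4$, then $v$ is numerically primitive, since the Mukai lattice is even. All semistable sheaves are then stable, and $\Ms_H(v)$ is a $\mathbb{G}_m$-gerbe over $M_H(v)$. The two therefore have the same components, also in every fiber.
\end{proof}

\begin{remark}
Let $r>0$ and let $H_0$ be any polarization, generic or not. By (b) in the proof of Proposition \ref{prop:wall}, the $\mu_{H_0}$-stable sheaves remain stable for a nearby generic $H$. Outside case (iii), their moduli space is thus irreducible or empty.
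\end{remark}

\subsection{Bridgeland moduli spaces}
Let $\mathrm{Stab}^\dagger(S)$ be the connected component of the space of stability conditions which contains the geometric ones. For $\sigma\in\mathrm{Stab}^\dagger(S)$, let $\Ms_\sigma(v)$ be the stack of semistable objects with vector $v$ and fixed phase. We use the following standard facts; see \cite[\S\S9, 14]{Br08} and \cite{To}, and \cite{Nu} for the bielliptic case.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item The stack $\Ms_\sigma(v)$ is of finite type and open in the stack of complexes. It is constant on the chambers of a locally finite system of walls. For generic $\sigma$, that is, for $\sigma$ in a chamber, it has a coarse space $M_\sigma(v)$.
\item Given $\sigma_0$, the Mukai vectors of the semistable subobjects of the same phase of objects in $\Ms_{\sigma_0}(v)$ form a finite set. Let $\Sigma$ be this set together with $v$. For $\sigma$ near $\sigma_0$ and $v'\in\Sigma$, we have $\Ms_\sigma(v')\subset\Ms_{\sigma_0}(v')$. Moreover, the Harder--Narasimhan factors for $\sigma$ of an object in $\Ms_{\sigma_0}(v')$ are $\sigma_0$-semistable of the same phase.
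\item If $v$ is positive and $H$ is generic, then $\Ms_\sigma(v)=\Ms_H(v)$, up to shift, on some chamber.
\end{itemize}

\begin{theorem}\label{thm:bridgeland}
Let $v^2>0$ and let $\sigma\in\mathrm{Stab}^\dagger(S)$ be generic. Then the conclusions of Theorem \ref{thm:main} hold for $M_\sigma(v)$.
\end{theorem}
\begin{proof}
After a shift, we may assume that $v$ is positive. If $r=0$, we tensor with a line bundle to make $\chi\neq0$, so that a generic $H$ exists. These operations do not affect whether $v$ is special, and they carry fibers of $\det$ and $\gamma$ to fibers.

The group $R$, which contains tensoring with $K_S$, acts trivially on numerical classes and fixes the geometric stability conditions. It therefore fixes all of $\mathrm{Stab}^\dagger(S)$. Hence \eqref{eq:lower}, Corollary \ref{cor:homog} and the vanishing of $\Ext^2$ used in \eqref{eq:HN} remain valid.

For very general $\sigma$ near a given $\sigma_0$, two elements of $\Sigma$ have the same phase only if they are numerically proportional. So \eqref{eq:HN} holds with $\Ms_{\sigma_0}$ and $\Ms_\sigma$ in place of $\Ms^\mu$ and $\Ms_H$. By induction on the $\sigma_0$-mass, the class $[\Ms_\sigma(v)]$ is the same for all such $\sigma$. Since $\mathrm{Stab}^\dagger(S)$ is connected, it is the same on all chambers, and it equals $[\Ms_H(v)]$. The proofs of Corollary \ref{cor:all} and Theorem \ref{thm:main} now apply.
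\end{proof}

\subsection{Comparison with Nuer's work}
In \cite{Nu}, the first Chern class is fixed only up to numerical equivalence. With that convention, the answer to Nuer's question reads as follows.

\begin{corollary}
Let $\bar v\in\Z\oplus\Num(S)\oplus\Z$ satisfy $\bar v^2>0$, let $\sigma$ be generic, and let $t$ be the order of the torsion subgroup of $\NS(S)$. Then $M_\sigma(\bar v)$ has $t+1$ irreducible components if $k=2$, $\bar v^2=4$ and $\pi^*\bar v$ is divisible by two. In all other cases it has $t$ components.
\end{corollary}
\begin{proof}
The space $M_\sigma(\bar v)$ is the disjoint union of the spaces $M_\sigma(v)$ over the $t$ lifts $v$ of $\bar v$. By Theorem \ref{thm:bridgeland}, it suffices to count the special lifts when $k=2$ and $\bar v^2=4$.

Let $g$ be the covering involution of $X$. If $v=\pi_*w$ with $w^2=2$, then $w+gw=\pi^*\bar v$ has square $8$, so $(w-gw)^2=0$. The vector $w-gw$ is a divisor class orthogonal to an ample class, and it vanishes by the Hodge index theorem. Thus $w=\pi^*\bar v/2$, and there is at most one special lift. Conversely, if $w=\pi^*\bar v/2$ is integral, then $w^2=2$ and $\pi_*w$ is a special lift.
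\end{proof}

Both kinds of special vectors occur. For $k=2$, the vector $(2,0,-1)=\pi_*(1,0,-1)$ is special of square four. For $(k,\lambda)=(2,1)$, so is $(2,B,-1)$. Up to twists, these are exactly the two exceptions in \cite[Theorem 1.1]{Nu} to the statement that, in rank at least two, every component contains a slope stable vector bundle. Theorem \ref{thm:main}(iii) shows that they belong to a family of reducible moduli spaces of unbounded rank.

For an example of square two, take $B=A$ and $G=A[2]=\langle g_1,g_2\rangle$. Let $g_1$ act on $B$ by translation by $g_1$, and let $g_2$ act by $-1$. The image $d'$ of the diagonal in $X=(A\times A)/\langle(g_1,g_1)\rangle$ is an elliptic curve, which has intersection number two with its conjugate. Hence $d=\pi_*d'$ has $d^2=2$, and every vector $(0,d,\chi)$ is special.

\begin{thebibliography}{99}

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

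\bibitem{Yo01} K. Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, \emph{Math. Ann.} 321 (2001).

\bibitem{KLS} D. Kaledin, M. Lehn and C. Sorger, Singular symplectic moduli spaces, \emph{Invent. Math.} 164 (2006).

\bibitem{Yo03} K. Yoshioka, Twisted stability and Fourier--Mukai transform I, \emph{Compositio Math.} 138 (2003).

\bibitem{Yo18} K. Yoshioka, Moduli spaces of stable sheaves on Enriques surfaces, \emph{Kyoto J. Math.} 58 (2018).

\bibitem{Br98} T. Bridgeland, Fourier--Mukai transforms for elliptic surfaces, \emph{J. Reine Angew. Math.} 498 (1998).

\bibitem{Nu} H. Nuer, Stable sheaves on bielliptic surfaces: from the classical to the modern, arXiv:2107.13370.

\bibitem{Pi} A. Piskunov, Topology and geometry of moduli spaces of semistable sheaves on bielliptic surfaces, arXiv:2607.18918.

\bibitem{Sa} G. Sacc\`a, Relative compactified Jacobians of linear systems on Enriques surfaces, \emph{Trans. Amer. Math. Soc.} 371 (2019).

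\bibitem{FM26} \emph{Fourier--Mukai realizations of walls on twisted surfaces}, preprint, arXiv:2612.35394.

\bibitem{Yu} Y. Yuan, Sheaves on non-reduced curves in a projective surface, arXiv:2111.10071.

\bibitem{Se} F. Serrano, Divisors of bielliptic surfaces and embeddings in $\mathbb{P}^4$, \emph{Math. Z.} 203 (1990).

\bibitem{BKL} S. Bloch, A. Kas and D. Lieberman, Zero cycles on surfaces with $p_g=0$, \emph{Compositio Math.} 33 (1976).

\bibitem{Ca} A. C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, Ph.D. thesis, Cornell University, 2000.

\bibitem{Li07} M. Lieblich, Moduli of twisted sheaves, \emph{Duke Math. J.} 138 (2007).

\bibitem{AIK} A. Altman, A. Iarrobino and S. Kleiman, Irreducibility of the compactified Jacobian, in \emph{Real and complex singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977.

\bibitem{At} M. F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} 7 (1957).

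\bibitem{Jo} D. Joyce, Configurations in abelian categories IV. Invariants and changing stability conditions, \emph{Adv. Math.} 217 (2008).

\bibitem{Br12} T. Bridgeland, An introduction to motivic Hall algebras, \emph{Adv. Math.} 229 (2012).

\bibitem{Br08} T. Bridgeland, Stability conditions on K3 surfaces, \emph{Duke Math. J.} 141 (2008).

\bibitem{To} Y. Toda, Moduli stacks and invariants of semistable objects on K3 surfaces, \emph{Adv. Math.} 217 (2008).

\end{thebibliography}

\end{document}
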